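\documentclass[twocolumn,aps,prl]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{bm}
\usepackage{amsmath,amssymb}

\newcommand\Li{\ensuremath{{^6}\mathrm{Li}}}
\newcommand\NA{\mathrm{NA}}
\newcommand\gl{\gamma_{\mathrm{l}}}
\newcommand\gh{\gamma_{\mathrm{h}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Site-resolved Imaging beyond the Camera Limit in an Optical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the limit that hopping and loss place on site-resolved imaging with a camera, and we show theoretically how to pass it. If a site is disturbed at a rate $\gamma$ per collected photon, the smallest error of a time-resolving camera is proportional to $\gamma\ln(1/\gamma)$, with a coefficient that we find exactly. Sorting the fluorescence into one crosstalk-free port per site lowers the error to order $\gamma$, the best order open to any measurement. This is possible when the numerical aperture times the lattice spacing reaches $1/\sqrt2$ wavelengths for an in-plane dipole, or one wavelength for isotropic emission. Below these thresholds no quantum measurement removes the logarithm at high filling. For polarized fluorescence and the geometry and rates of the first \Li{} microscope, an ideal sorter has a fidelity above 99.97\% with 50 photons per atom, compared with the reported 95\% with 750.
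\end{abstract}

\maketitle

A snapshot of every particle in a quantum many-body system gives access to correlations of any order. Quantum gas microscopes take such snapshots of bosons \cite{Bakr,Sherson} and fermions \cite{Parsons,Cheuk,Haller} in optical lattices, and have revealed string order \cite{Endres} and Fermi-Hubbard antiferromagnets \cite{Mazurenko}. Imaging errors accumulate with each site that enters a correlator, so the single-site fidelity decides which observables are within reach. For \Li{}, Parsons \emph{et al.} \cite{Parsons} reached a fidelity above 95\%, limited mainly by atoms that hop or are lost during the exposure. Later experiments have exceeded 99\% \cite{Verstraten,Su}, and 99.99\% in widely spaced tweezers \cite{Manetsch}. Neural networks \cite{Impertro} and generalized Wiener filters \cite{Cheneau,Mikado} have improved the analysis of dense images, but atomic motion can remain the larger error. A recent $^{171}$Yb microscope, for example, has a reconstruction fidelity of 99.82\% and a pinning fidelity of 98.40\% \cite{Villela}. A shorter exposure moves fewer atoms and gives a noisier image. This compromise has been studied for decaying qubits \cite{Gambetta,Myerson,Burrell,DAnjou}, where detector noise leads to an error of order $\gamma\ln(1/\gamma)$ for a small decay rate $\gamma$. Khasminskii and Zeitouni found the coefficient of this law for the filtering of a finite Markov chain \cite{KZ}. To our knowledge, neither the corresponding limit for an extended lattice nor its dependence on the optical measurement has been determined.

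Here, we find the smallest error of a camera-based microscope to leading order, and we construct a passive receiver whose error is smaller by a factor of order $\ln(1/\gamma)$. With a camera, the light of neighboring atoms can imitate an atom that was present briefly and then lost. Ruling this out takes of order $\ln(1/\gamma)$ photons. We avoid this cost with spatial-mode sorting, which is known to improve the discrimination of closely spaced sources \cite{Tsang2016,Lu,Grace,Dingilian}. Each site is given a ``dark port'' that no other site can illuminate. For lattice spacing $a$, fluorescence wavelength $\lambda$, and numerical aperture $\NA$, such ports exist when
\begin{equation}
\xi\equiv\frac{\NA\,a}{\lambda}\ \ge\ \xi_{\mathrm c}=
\begin{cases}
1/\sqrt2, & \text{in-plane dipole},\\
1, & \text{isotropic emission}.
\end{cases}
\label{eq:threshold}
\end{equation}
We prove that this threshold is sharp among all quantum measurements of the fluorescence. The three main results are Eqs.~(\ref{eq:camera}), (\ref{eq:dark}), and (\ref{eq:converse}). They are analytical results for the model below, and we report no experiment.

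Atoms sit on the sites $\bm r_j$ of an infinite square lattice, with occupations $n_j(t)\in\{0,1\}$. We measure time so that each atom yields one collected photon per unit time, including the detection efficiency. As in Ref.~\cite{Parsons}, hopping and loss occur at constant rates, and a hop onto an occupied site ejects both atoms. We represent these processes by independent Poisson streams of ``marks.'' A loss mark occurs on each site at rate $\gl>0$ and empties it. A hop mark from $k$ to $j\ne k$ occurs at rate $\gh w_{kj}$, where $w$ depends only on the displacement and $\sum_jw_{kj}=1$. It flips $n_k$ and $n_j$ if $k$ is occupied, and otherwise does nothing. Marks touch a given site at the total rate
\begin{equation}
\gamma=\gl+2\gh .
\end{equation}
The error $\epsilon$ is the probability of misjudging the initial occupation $n_0(0)$. We write $L=\ln(1/\gamma)$ and take limits $\gamma\to0$ with $w$, $\gh/\gl$, and the optics fixed. The dark-port bounds hold for every initial configuration, and therefore for any correlated state. The other bounds refer to sites filled independently with probability $0<\nu<1$.

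The illumination is uniform and constant. Given their trajectories, the atoms emit independent Poisson streams of photons. A photon from site $j$ is in the state $\Gamma_j=\Psi_j\Psi_j^\dagger$, with $\tr\Gamma_j=1$, where $\Psi_j$ maps a dipole amplitude $v\in\mathbb C^d$ to the pupil field $\psi(\bm k)v\,e^{-i\bm k\cdot\bm r_j}$. Here, $\bm k$ is the transverse wave vector, and $\psi$ vanishes for $|\bm k|>2\pi\NA/\lambda$, with $\NA<1$. We treat a fixed linear or circular dipole $\bm e$ in the lattice plane ($d=1$) and an isotropic mixture of dipoles ($d=3$). If $\bm s$ is the unit propagation vector, at angle $\vartheta$ to the optical axis, then inside the pupil
\begin{equation}
\psi^\dagger\psi\propto\frac{1-|\bm s\cdot\bm e|^2}{\cos\vartheta}
\quad\text{or}\quad
\psi^\dagger\psi\propto\frac{1-\bm s\bm s^{\mathsf T}}{\cos\vartheta},
\label{eq:pattern}
\end{equation}
respectively. The quantum state of Poisson light depends only on its intensity operator $\sum_jn_j(t)\Gamma_j$, and superposing independent streams adds their intensity operators \cite{Tsang2021}. By a measurement we mean any quantum measurement, possibly joint or adaptive, on any portion of this light with finite mean photon number.

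To bound the error from below we compare two histories. Consider a type of mark that touches a set $J\ni0$ of one or two sites and takes the configuration $n$ to $n'$, with $n'_0\neq n_0$. Fix a large constant $K$. In the first history the atoms start in $n$, this mark occurs at time $\tau<KL$, and no other mark touches $J$ before $KL$. In the second they start in $n'$ and no mark touches $J$ before $KL$. The two histories share an environment $\omega$, consisting of all remaining marks and the initial occupations outside $J$. They then differ only on $J$, and only before $\tau$. Let $\alpha(\omega)$ be the probability that the readout reports $n_0$ in the second history. That report is an error, and the second history has a probability bounded away from zero, so $\langle\alpha\rangle=O(\epsilon)$. We may assume $\epsilon=O(\gamma L)$, since there is otherwise nothing to prove.

An atom lost at time $\tau$ has yielded no photon with probability $e^{-\tau}$, and the two histories then give identical light. Integrating over $\tau$, every measurement has
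\begin{equation}
\epsilon\ge[\nu-o(1)]\,\gl .
\label{eq:floor}
\end{equation}
A stronger bound follows if, given $\omega$ and $\tau$, one procedure can produce the data of both histories from a classical Poisson record on $[0,\tau]$. Let this record have constant intensity $I$ in the first history and $I'$ in the second, with relative entropy rate
\begin{equation}
D=\int\Big(I\ln\frac{I}{I'}-I+I'\Big),\qquad 0<D<\infty ,
\label{eq:D}
\end{equation}
and log-likelihood ratio $\ell_\tau$. The readout is then a randomized test on the record. Splitting the records at $\ell_\tau=(1-\delta)L$, with $\delta>0$ small, shows that it succeeds in the first history with probability at most
\begin{equation}
P[\ell_\tau>(1-\delta)L]+\gamma^{\delta-1}\alpha(\omega).
\end{equation}
The second term has mean $O(\gamma^\delta L)\to0$. The first tends to zero uniformly for $\tau\le(1-2\delta)L/D$, because $\ell_t/t\to D$ almost surely. We take $K>1/D$ and let $\delta\to0$. If the mark has rate $W$, and the record is available on an event of probability $P_*$ for the initial occupations and $\omega$, the first history contributes
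\begin{equation}
\text{at least}\quad[1-o(1)]\,P_*WL/D
\label{eq:lemma}
\end{equation}
to $\epsilon$. Contributions from different marks add, because in each of these histories exactly one mark touches site 0 before $KL$.

We apply this first to a camera that records the position and arrival time of every photon. Ordinary images, and the output of any algorithm applied to them, can be generated from these data. The intensity is $I_n=b+\sum_kn_kp_k$, where $b>0$ is a uniform background and $p_k(\bm x)=p(\bm x-\bm r_k)$. We assume that the point spread function obeys $p(\bm x)\le C(1+|\bm x|)^{-3}$ and that $\sum_ke^{i\bm q\cdot\bm r_k}\int p_0p_k$ has no zero. This series is proportional to the periodized square of the optical transfer function, so an Airy pattern qualifies for $\xi>1/\sqrt8$. We show that the smallest error over all algorithms is
\begin{equation}
\epsilon_{\mathrm{cam}}=[1+o(1)]\,\ln\frac1\gamma\;
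\Big\langle\sum_{n':\,n'_0\ne n_0}\frac{W(n\to n')}{D(n\|n')}\Big\rangle .
\label{eq:camera}
\end{equation}
The average is over the initial configuration $n$, $W(n\to n')\propto\gamma$ is the rate of marks taking $n$ to $n'$, and $D(n\|n')$ is Eq.~(\ref{eq:D}) for $I_n$ and $I_{n'}$.

These rates $D$ are bounded away from zero and infinity. By Wiener's lemma, the reciprocal of a nonvanishing, absolutely convergent Fourier series is also absolutely convergent. An absolutely summable combination of the $p_k$ therefore has overlap $\delta_{k0}$ with $p_k$. Restricting it to a large disk gives a bounded filter $f$ with
\begin{equation}
\sum_k\Big|\int fp_k-\delta_{k0}\Big|\le\frac14 .
\label{eq:filter}
\end{equation}
Thus $|\int f(I_n-I_{n'})|\ge3/4$. Both bounds on $D$ now follow because its integrand lies between $(I_n-I_{n'})^2/2I_{\max}$ and $(I_n-I_{n'})^2/b$, where $I_{\max}=b+\sup\sum_kp_k$.

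For the lower bound in Eq.~(\ref{eq:camera}), we take the record to be the light of the background and of the atoms within a fixed distance of the origin. With probability $1-o(1)$ no mark of $\omega$ touches these sites before $KL$, and the procedure supplies the remaining light from $\omega$. We sum Eq.~(\ref{eq:lemma}) over the finitely many local configurations and marks, and then let the distance grow. Each truncated $D$ tends to $D(n\|n')$ by dominated convergence, and Fatou's lemma gives the bound. The logarithm survives for a perfect Airy pattern with $b=0$. Keeping only atom 0 and one occupied neighbor, labeled 1, a loss mark has
\begin{equation}
D\le\int p_0\ln(1+p_0/p_1)<\infty .
\end{equation}
The integral converges because $p_0=O(r^{-3})$, while $|\ln p_1|$ integrates to $O(r\ln r)$ over a ring of unit width and radius $r$. Even this noiseless camera therefore has $\epsilon\ge[\nu^2/D-o(1)]\gl L$.

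A local algorithm attains Eq.~(\ref{eq:camera}). To estimate $n_k$ in a window of duration $t$, we sum $f(\bm x-\bm r_k)/t$ over the photons, subtract $b\int f$, and apply a threshold of $1/2$. If $n_k$ is constant in the window, Eq.~(\ref{eq:filter}) places the mean within $1/4$ of $n_k$, whatever the other atoms do. The Chernoff bound then gives a failure probability of at most $2e^{-c_0t}$ for some $c_0>0$. Choose $K\ge\max(2/c_0,\,2/\inf D)$ and $0<\delta<1/2$. We use a large disk $\Omega$ in the image and a larger box of sites $\mathcal B$. For configurations $m,m'$ on $\mathcal B$, with all other sites taken as empty, let $\ell_t(m,m')$ be the log-likelihood ratio of $I_m$ to $I_{m'}$ for the photons in $\Omega$ up to time $t$. Atoms outside $\mathcal B$ send at most $\eta$ photons per unit time into $\Omega$, and $\eta\to0$ as $\mathcal B$ grows.

The algorithm estimates the configuration on $\mathcal B$ four times. The estimate $m$ comes from the short window $[0,\sqrt L]$, and $m^{(1)},m^{(2)},m^{(3)}$ come from three consecutive windows of duration $KL$ starting at $t=0$. If $m^{(2)}\neq m^{(3)}$, it reports $m^{(1)}_0$. Otherwise it reports $m_0$ if
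\begin{equation}
\max_{t\le KL}\ell_t(m,m^{(2)})>(1+\delta)L,
\label{eq:test}
\end{equation}
and $m^{(2)}_0$ if not. Three events have probability $o(\gamma L)$ and can be discarded: two marks touching $\mathcal B$ before $3KL$, one doing so before $\sqrt L$, and a filter failure on a constant site in a long window. After this, $m^{(2)}\ne m^{(3)}$ implies that the mark came after the first long window, and the report is correct. If $m^{(2)}=m^{(3)}$, this is the true configuration before or after the mark, since one of the two windows contains no mark.

Suppose first that there is no mark, so that $\mathcal B$ stays in one configuration $m'$. For each fixed $m$, the quantity $\exp[\ell_t(m,m')-\eta tI_{\max}/b]$ is a nonnegative supermartingale. Once $\eta KI_{\max}/b\le\delta/2$, the maximal inequality bounds the probability of Eq.~(\ref{eq:test}) by $\gamma^{1+\delta/2}$. The sum over the finitely many $m$ is $o(\gamma)$. Suppose next that there is one mark, at time $\tau$, which has total probability $O(\gamma L)$. The estimate $m$ is then correct with probability $1-o(1)$. A further error requires that the mark change $n_0$ and that Eq.~(\ref{eq:test}) fail. Hops beyond a large fixed range have probability at most $\delta\gamma L$. For all other marks, $\ell_t$ has variance $O(t)$ before $\tau$, and its drift approaches $D(n\|n')$ uniformly in $n$ as first $\mathcal B$ and then $\Omega$ grow. By Chebyshev's inequality, Eq.~(\ref{eq:test}) holds with probability $1-o(1)$ whenever $\tau>(1+2\delta)L/D(n\|n')$. Adding the probabilities of earlier marks and letting $\delta\to0$ completes the proof of Eq.~(\ref{eq:camera}). This extends the finite-state law of Ref.~\cite{KZ} to infinitely many colliding atoms.

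To pass the camera limit we must remove the light of the neighbors before detection. Let $\Psi y=\sum_j\Psi_jy_j$ be the field of a square-summable set of dipole amplitudes. By Parseval's theorem, $\Psi^\dagger\Psi$ acts at each quasimomentum $\bm q$ as the $d\times d$ matrix
\begin{equation}
G(\bm q)=\Big(\frac{2\pi}{a}\Big)^2\sum_{\bm Q}\psi^\dagger(\bm q+\bm Q)\,\psi(\bm q+\bm Q),
\end{equation}
where $\bm Q$ runs over the reciprocal lattice. Suppose that $G(\bm q)\ge\kappa/d$ throughout the Brillouin zone for some $\kappa>0$. The map $\mathcal T=\sqrt{\kappa/d}\,G^{-1}\Psi^\dagger$ then satisfies
\begin{equation}
\mathcal T\mathcal T^\dagger=(\kappa/d)\,G^{-1}\le1,\qquad \mathcal T\Psi=\sqrt{\kappa/d}.
\end{equation}
The first relation says that $\mathcal T$ is a passive linear optical element. By the second, a photon from site $j$ reaches the $d$ outputs labeled $j$ with total probability $\kappa$, and never reaches those of another site. These outputs form port $j$. The construction is unambiguous state discrimination \cite{Chefles} applied to single photons, and is an optical form of Nyquist's condition for signaling without crosstalk \cite{Nyquist}. For a finite set of sites the Gram matrix is a compression of $G$ and obeys the same bound, so a finite interferometer \cite{Reck,Morizur} suffices.

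The condition on $G$ is geometrical. For $d=1$, Eq.~(\ref{eq:pattern}) is bounded away from zero in the pupil. The pupil contains the whole Brillouin zone when $\xi\ge1/\sqrt2$, and then $\kappa>0$. For a circular dipole, $\psi^\dagger\psi\propto(1+\cos^2\vartheta)/\cos\vartheta$ is smallest on the axis. Normalizing it over the pupil gives
\begin{equation}
\kappa=\frac{3(\lambda/a)^2}{\pi(4-3u-u^3)},\qquad u=\sqrt{1-\NA^2}.
\label{eq:kappa}
\end{equation}
This value is also reached by a simpler receiver. A square stop passes the Brillouin zone, a mask makes the amplitude and polarization uniform, and a sorter separates the orthogonal waves $e^{-i\bm q\cdot\bm r_j}$.

For $d=3$, each direction $\bm s$ is blind to a dipole along $\bm s$, so two diffraction orders are needed. By symmetry, take $0\le q_y\le q_x\le\pi/a$. Both $\bm q$ and $\bm q-(2\pi/a)\hat x$ have length at most $2\pi/a$, and lie in the pupil when $\xi\ge1$. Their directions make $G$ at least a positive constant times $2-\bm s_1\bm s_1^{\mathsf T}-\bm s_2\bm s_2^{\mathsf T}$, whose smallest eigenvalue is
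\begin{equation}
\tfrac12\min_\pm|\bm s_1\pm\bm s_2|^2\ge\min\Big\{\frac{\lambda^2}{2a^2},\,2(1-\NA^2)\Big\}>0 .
\end{equation}
Dark ports therefore exist whenever Eq.~(\ref{eq:threshold}) holds.

A single click now proves that an atom is on a site, but the atom may have hopped there. Accepting every click in a window $T$ would give errors of order $e^{-\kappa T}$ and $\gh T$, and the logarithm would return. We therefore look for the site that the atom came from. Choose $T>0$ and $c\ge0$, and define the delays $\sigma_k=[c+\ln(1/w_{k0})]/\kappa$. Let $t_0$ be the time of the first click in port 0. We report site 0 as empty if $t_0>T$, or if some port $k$ clicks at a time $t$ with $\sigma_k<t<t_0$ and is then silent for a duration $T$. We call the second case a veto. Otherwise we report the site as occupied. This rule reads finitely many ports during an exposure of $2T$. For every initial configuration it has $\epsilon\le\max(\epsilon_1,\epsilon_0)$, with
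\begin{equation}
\begin{aligned}
\epsilon_1&=(1+e^{-c})\Big(\frac\gamma\kappa+e^{-\kappa T}\Big),\\
\epsilon_0&=\frac{\gh}{\kappa}(1+c+H)+\gh^2\,T\Big(T+\frac1\kappa\Big).
\end{aligned}
\label{eq:dark}
\end{equation}
Here, $H=-\sum_kw_{k0}\ln w_{k0}$ is the entropy of the hop distribution, which we assume finite. For $T=2L/\kappa$ the error is $O(\gamma)$, and Eq.~(\ref{eq:floor}) shows that this order is optimal.

To prove Eq.~(\ref{eq:dark}), give each port an independent Poisson clock of rate $\kappa$, whose rings become clicks when the site is occupied. Let site 0 start occupied, and let its clock first ring at $t_*$. We have $t_0=t_*\le T$ unless a mark touches the site first or $t_*>T$. These events have total probability at most $z=\gamma/\kappa+e^{-\kappa T}$. A veto by $k$ then needs a ring of clock $k$ in $(\sigma_k,t_*)$, followed either by no ring for a duration $T$ or by a mark touching $k$ before the next ring. Clock 0 is independent of the other clocks and of the marks, so the expected number of such rings is at most
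\begin{equation}
z\sum_k\int_{\sigma_k}^\infty\kappa e^{-\kappa t}\,dt=ze^{-c}\sum_kw_{k0}=ze^{-c}.
\end{equation}
The two contributions add up to $\epsilon_1$.

Now let site 0 start empty. An error needs an atom to arrive before $T$. Suppose that the first one comes from $k$ at time $\tau<t_0$. Site $k$ is occupied just before $\tau$ and empty just after, and only an incoming hop can fill a site. The last ring of clock $k$ before $\tau$ is therefore a click that causes a veto, with three possible exceptions. First, there may be no ring between $\sigma_k$ and $\tau$, with probability $\min\{1,e^{-\kappa(\tau-\sigma_k)}\}$. Second, a hop mark into $k$ may fall between the last ring and $\tau$, with probability at most $\gh/\kappa$. Third, such a mark may fall in $(\tau,\tau+T]$, with probability at most $\gh T$. The expected number of hop marks into site 0 that meet an exception is found by integrating these probabilities against $\gh w_{k0}\,d\tau$ on $[0,T]$. It is at most
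\begin{equation}
\gh\sum_kw_{k0}\Big(\sigma_k+\frac1\kappa+\frac{\gh T}{\kappa}+\gh T^2\Big)=\epsilon_0 ,
\end{equation}
which proves Eq.~(\ref{eq:dark}).

Below the threshold, some patterns of dipoles send no light into the pupil. Let $\Pi$ project onto the kernel of $\Psi$. Its on-site block $\Pi_{00}$ is the Brillouin-zone average of the projector onto $\ker G(\bm q)$. Let $\mu$ be the smallest eigenvalue of this block. For $d=1$ and $\xi<1/\sqrt2$, $\mu$ is the fraction of the zone outside the pupil. For $d=3$ and $\xi<1$, every $\bm q$ near zero has only one diffraction order in the pupil, so $\ker G(\bm q)$ is the line along $\bm s$. These lines do not lie in a common plane. In both cases $\mu>0$. For any filling with $\Delta\equiv\mu-d(1-\nu)>0$, we show that every measurement has
\begin{equation}
\epsilon\ge\Big[\frac{\Delta^2}{2}-o(1)\Big]\,\gl\ln\frac1\gamma .
\label{eq:converse}
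\end{equation}

We first show that such patterns survive the presence of holes. We count dimensions per site, in the spirit of Landau's density theorem \cite{Landau}, using a standard trace argument for invariant random operators \cite{Aldous}. Let $S$ be the set of sites that start occupied and are untouched until $KL$. Let $E$ project onto the other sites, and let $\Pi_S$ project onto the patterns in $\ker\Psi$ that are supported on $S$. Then $\Pi-\Pi_S$ projects onto the closure of the range of $\Pi E$. The partial isometry $U$ in the polar decomposition of $\Pi E$ has $UU^\dagger=\Pi-\Pi_S$ and $U^\dagger U\le E$. The distribution of $S$ is translation invariant, so the blocks $U_{0,k}$ and $U_{-k,0}$ are identically distributed. Summing their squared Hilbert-Schmidt norms over $k$ gives
\begin{equation}
\langle\tr(\Pi-\Pi_S)_{00}\rangle=\langle\tr(U^\dagger U)_{00}\rangle\le d\,(1-\nu e^{-\gamma KL}).
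\end{equation}
The smallest eigenvalue $x\in[0,1]$ of $(\Pi_S)_{00}$ is at least $\mu-\tr(\Pi-\Pi_S)_{00}$, so $\langle x\rangle\ge\Delta-o(1)$. Hence $x\ge h\equiv\Delta/2$ with probability at least $\Delta/2-o(1)$. This event requires $0\in S$, and otherwise depends only on the environment $\omega$ of a loss mark on site 0.

On this event the other atoms can reproduce the light of atom 0. For any $v\in\mathbb C^d$, place the amplitude $[(\Pi_S)_{00}]^{-1}v$ on site 0 and apply $\Pi_S$. The resulting pattern $y$ has $y_0=v$, $\|y\|^2\le|v|^2/h$, and $\Psi_0v=-\sum_{k\in S\setminus\{0\}}\Psi_ky_k$. For an arbitrary pupil mode $\phi$, set $v=\Psi_0^\dagger\phi$ and take the overlap of this identity with $\phi$. The Cauchy-Schwarz inequality gives $h|\Psi_0^\dagger\phi|^2\le\sum_{k\in S\setminus\{0\}}|\Psi_k^\dagger\phi|^2$, that is,
\begin{equation}
\sum_{k\in S\setminus\{0\}}\Gamma_k\ \ge\ h\,\Gamma_0 .
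\end{equation}
The light of these atoms is thus a stream of photons in the state $\Gamma_0$ at rate $h$, superposed with an independent remainder. Both histories can be prepared from a classical list of emission times, with rate $1+h$ if atom 0 is present and $h$ if it is absent. Such a preparation is a reverse test in the sense of Ref.~\cite{Matsumoto}. It has
\begin{equation}
D=(1+h)\ln(1+1/h)-1\le\frac1{2h}=\frac1\Delta .
\end{equation}
Equation~(\ref{eq:lemma}), with $W=\gl$ and $P_*\ge\Delta/2-o(1)$, now gives Eq.~(\ref{eq:converse}).

In practice the ports will not be perfectly dark. Suppose that a port clicks at a rate of at least $\kappa_1$ when its site is occupied, and at most $\kappa_0<\kappa_1$ when it is empty. We then use Wald's sequential test \cite{Wald}. With $N_t$ clicks by time $t$ and $g=\ln(\kappa_1/\kappa_0)$, we follow $Y_t=gN_t-(\kappa_1-\kappa_0)t$ until $|Y_t|\ge\theta$, and report an atom if $Y_t>0$. Until the site is disturbed, $e^{-Y_t}$ is a supermartingale for an occupied site and $e^{Y_t}$ is one for an empty site. A wrong exit before a disturbance therefore has probability at most $e^{-\theta}$. The drift toward the correct boundary is at least $D_1=\kappa_1g-\kappa_1+\kappa_0$ or $D_0=\kappa_1-\kappa_0-\kappa_0g$, respectively. By optional stopping, the mean time to an exit or a disturbance is at most $(\theta+g)/D_1$ or $\theta/D_0$. Multiplying by the rate of the relevant marks gives, for any hop distribution,
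\begin{equation}
\epsilon\le e^{-\theta}+\max\Big\{\frac{\gamma(\theta+g)}{D_1},\ \frac{\gh\theta}{D_0}\Big\}.
\label{eq:robust}
\end{equation}
With fixed crosstalk this bound again contains a logarithm, so the $O(\gamma)$ law describes the ideal receiver.

One source of crosstalk is motion within a well. In the square-stop receiver, a displacement $(\bm\rho,\zeta)$ adds the phase $\Phi=\bm q\cdot\bm\rho+k_z\zeta$ across the Brillouin zone. The fraction of the sorted light that reaches other ports is
\begin{equation}
1-\big|\overline{e^{i\Phi}}\big|^2\le\operatorname{Var}\Phi=\frac{\pi^2|\bm\rho|^2}{3a^2}+\zeta^2\operatorname{Var}k_z ,
\label{eq:motion}
\end{equation}
where the average and variances are taken over the zone. By translation invariance, the mean of Eq.~(\ref{eq:motion}) also bounds the fraction that an empty port receives from all other atoms.

To evaluate the fidelity we use the parameters of Ref.~\cite{Parsons}. There, $a=569$~nm, $\NA=0.87$, and $\lambda=671$~nm, so that $\xi=0.74$, just above $1/\sqrt2$. For a circular dipole, Eq.~(\ref{eq:kappa}) gives $\kappa=0.55$. The central values of 2.6\% loss and 2.3\% hopping per 750 photons correspond to $\gh=3.1\times10^{-5}$ and $\gamma=9.6\times10^{-5}$. For nearest-neighbor hops, Eq.~(\ref{eq:dark}) with $c=1.4$ and $T=25$ gives $\epsilon<2.2\times10^{-4}$ from an exposure of 50 photons per atom. For any hop distribution on 400 sites, $c=0$ gives $\epsilon<4.0\times10^{-4}$. At the reported trap frequencies the ground-state widths are 26~nm in the plane and 24~nm along the axis. Since $k_z$ lies between 0.55 and 1 times $2\pi/\lambda$, Eq.~(\ref{eq:motion}) then limits the crosstalk to 1.7\%. For $(\kappa_1,\kappa_0)=(0.98,0.02)\kappa$ and $\theta=9.5$, Eq.~(\ref{eq:robust}) gives $\epsilon<9.0\times10^{-4}$. With 5\% crosstalk, which allows one vibrational quantum per axis, it gives $\epsilon<1.3\times10^{-3}$.

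These numbers assume photon-counting detectors, no additional loss in the sorter, and unchanged hopping and loss per photon. Much of the gain over the measured fidelity comes from time-resolved counting without noise, which would also benefit a camera. Our separation from the ideal camera is asymptotic in $\gamma$. The numbers also assume a single dipole orientation, whereas optical pumping generally emits several. For isotropic emission at the same aperture, Eq.~(\ref{eq:threshold}) is met for $a\ge772$~nm. It would also be met at the original spacing if the two checkerboard sublattices were illuminated separately, since each has $\xi=1.04$.

In conclusion, we have determined the leading-order error of the best camera-based readout in the presence of hopping, loss, and pair ejection, and have shown that mode sorting lowers it from order $\gamma\ln(1/\gamma)$ to the optimal order $\gamma$. Under uniform illumination, this improvement is available at all fillings exactly when Eq.~(\ref{eq:threshold}) holds. Building a low-crosstalk sorter with one port per site remains an experimental challenge. The required apertures and lattice spacings, however, are close to those already in use, and such a receiver would benefit measurements of correlations that extend over many sites.

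\end{document}
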